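\documentclass{amsproc}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{introques}{Question}
\renewcommand{\theintroques}{\Alph{introques}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

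\begin{document}
\title{On Hopf algebras of dimension $pq$ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be distinct primes with $p$ odd. We prove that every Hopf algebra of dimension $pq$ over a field of characteristic $p$ is commutative or cocommutative. Over an algebraically closed field there are exactly nine such Hopf algebras if $q\mid p-1$, seven if $p\mid q-1$, and five otherwise. No semisimplicity or pointedness is assumed. The proof rests on a rationality theorem for Brauer traces of the canonical element, and on a divisibility argument for the codegrees of the Drinfeld double.
\end{abstract}
\maketitle

\section{Introduction}

The dimensions $p$, $p^2$ and $pq$, for distinct primes $p$ and $q$, are the basic test cases in the classification of finite-dimensional Hopf algebras. Over an algebraically closed field of characteristic zero all three are now understood. Zhu \cite{Zhu} settled dimension $p$, and Ng \cite{Ng02} completed dimension $p^2$. Etingof and Gelaki \cite{EG2} showed that semisimple Hopf algebras of dimension $pq$ are group algebras or their duals. The removal of semisimplicity took more than two decades. After partial results such as \cite{Ng05,Ng08}, it was recently achieved by Zhen, Liu and Yu \cite{ZLY}, and extended to finite tensor categories by Etingof and Nikshych \cite{EN}.

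Much less is known in positive characteristic. Prime dimension is covered by Ng and Wang \cite{NW19} together with Guo, Li and Lu \cite{GLL}. In characteristic $p$, Ng and Wang \cite{NW23} asked whether the Radford algebra is the only Hopf algebra of dimension $p^2$ that is neither commutative nor cocommutative, and they confirmed this for $p\le5$. In dimension $pq$, the pointed Hopf algebras were listed by Xiong \cite{Xi}. Here the semisimplicity theorem of characteristic zero fails for every pair of primes.

\begin{deff}
Let $\kk$ have characteristic $p$ and contain a primitive $q$th root of unity $\omega$. We write $B(p,q)$ for the algebra with generators $g,x$ and relations
\[
g^q=1,\qquad x^p=0,\qquad gx=\omega xg.
\]
It is a nonsemisimple Hopf algebra of dimension $pq$, with $g$ group-like and $x$ primitive.
\end{deff}

Since $B(p,q)$ is the group algebra of the group scheme $\alpha_p\rtimes C_q$, the modular form of the $pq$ problem is the following companion to the question of Ng and Wang.

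\begin{introques}\label{QA}
Is every Hopf algebra of dimension $pq$ in characteristic $p$ commutative or cocommutative?
\end{introques}

To our knowledge this was open even for semisimple Hopf algebras, since the lifting theorem of \cite{EG1} does not apply when $p$ divides the dimension. We answer it in every odd characteristic.

\begin{thm}\label{main}
Let $p$ be an odd prime and $q\ne p$ a prime. Every Hopf algebra of dimension $pq$ over a field of characteristic $p$ is commutative or cocommutative.
\end{thm}

The resulting list is given in Corollary \ref{list}. Characteristic $2$ is not treated here.

The proof in \cite{ZLY} starts from a nontrivial distinguished group-like element. In characteristic $p$ a nonsemisimple Hopf algebra can be unimodular and involutive, and the main difficulty is the case where no proper nontrivial Hopf subalgebra is available at the outset. In the first part of the paper we develop tools that apply in any dimension. We show that the Brauer trace of the canonical element on $X\ot H^*$ is a rational integer satisfying Fermat's congruence, even if $p\mid\dim H$. We also describe the Galois action on the codegrees of a pivotal Hopf algebra. This part builds on the cyclic trace formula of \cite{GLL}, which assumes $p\nmid\dim H$, and on the use of cyclic permutations in \cite{KSZ}.

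In the second part we consider a counterexample $A$. The counting argument of \cite{ZLY} lets us assume that $A$ is pivotal and has no nontrivial one-dimensional module. We then prove that its Grothendieck ring is local at $q$. Finally, the twist of the Drinfeld double $D(A)$ yields a nontrivial character of the Grothendieck ring of $D(A)$ that is congruent to the dimension at both $p$ and $q$. Its codegree is divisible by $p^2q^2$, and this forces a central Hopf subalgebra.

\section{Preliminaries and background}

A counterexample to Theorem \ref{main} would be defined over a finitely generated $\F_p$-algebra in which two elements, witnessing noncommutativity and noncocommutativity, are invertible. It would therefore specialize to a finite field. So until Corollary \ref{list} we let $\kk=\ol{\F}_p$ with $p$ odd. Hopf algebras and their left modules are finite-dimensional over $\kk$. We refer to \cite{Mo,Kas} for generalities, write $G(H)$ for the group of group-like elements of $H$, and use the Nichols--Zoeller theorem \cite{NZ} freely. A local Hopf algebra has $p$-power dimension \cite[Lem.~4.3]{NW23}. We call $H$ \emph{pivotal} if $S^2(a)=hah^{-1}$ for some $h\in G(H)$ and all $a\in H$.

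Let $X_1=\kk,X_2,\dots,X_r$ be the simple $H$-modules and $P_i=P(X_i)$ their projective covers. The socle of $P_i$ has dimension $\dim X_i$, so $\dim P_i\ge2\dim X_i$ unless $X_i$ is projective. In the Grothendieck ring $\Gr(H)$ we have
\begin{equation}\label{reg}
[H]=\sum_i\dim P_i\,[X_i],\qquad x[H]=[H]x=(\dim x)[H].
\end{equation}
Thus $e_0=[H]/\dim H$ is a central idempotent of $\Gr(H)\ot\Q$.

Let $K(H)$ be the Grothendieck group of projective modules. It is a $\Gr(H)$-bimodule, and the Cartan map $c:K(H)\to\Gr(H)$ is a bimodule map. Functions on $\Gr(H)$ are evaluated on $K(H)$ through $c$. Put $\tau(P)=\dim\Hom_H(P,\kk)$. By rigidity, $(x,y)\mapsto\tau(xy)$ is a perfect pairing of $\Gr(H)$ with $K(H)$, and $\tau(xy)=\tau(yx)$ if $H$ is pivotal.

For a prime $\ell$, the subscript $\ell$ denotes tensoring with the $\ell$-adic integers $\Z_\ell$. The character map $[X]\mapsto\chi_X$ gives a ring map $\Gr(H)_p\to H^*$, $x\mapsto\bar x$, with kernel $p\Gr(H)_p$.

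\begin{lem}\label{idemp}
If $p\mid\dim H$ and $e\ne0$ is an idempotent of $\Gr(H)_p$, then $\dim\bar eH^*=\dim H^*\bar e$ is a positive multiple of $p$.
\end{lem}
\begin{proof}
The two dimensions agree since $H^*$ is Frobenius. By \eqref{reg}, the regular character $\chi_{H^*}\in H$ has square zero. So $\chi_{H^*}(\chi_X)=\chi_X(\chi_{H^*})=0$ for all $X$, and $\bar e$ has trace zero on $H^*$.
\end{proof}

Fix an embedding $\ol\Q\subset\ol\Q_\ell$ for each prime $\ell$. Let $\hat\zeta\in\ol\Q$ be the Teichm\"uller lift of $\zeta\in\kk$. The \emph{Brauer trace} $\Br(T)$ of a matrix $T$ over $\kk$ is the sum of the lifts of its eigenvalues. Eigenvalues are always counted with algebraic multiplicity. Part (i) below is standard (cf. \cite[Lem.~3.1]{GLL}).

\begin{lem}\label{matrix}
Let $T$ be a square matrix over a finite subfield $\F$ of $\kk$.
\begin{enumerate}
\item If $\tilde T$ lifts $T$ to the Witt ring of $\F$, then $\tr(\tilde T^{p^s})\equiv\Br(T^{p^s})\pmod{p^{s+1}}$.
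\item Let $T$ be invertible, $\ell\ne p$ a prime, and $\omega\ne1$ a root of unity of $\ell$-power order. The number of eigenvalues of $T^{\ell^s}$ with $\ell$-part $\omega$ has $\ell$-adic valuation at least $s-s_0$, where $s_0$ depends only on $\F$ and $\omega$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) After enlarging $\F$ we may take $T$ upper triangular. Expand the trace over closed paths of length $p^s$, and group them into orbits under rotation. A nonconstant path in an orbit of size $p^j$ uses at least $p^{s-j}$ entries below the diagonal, and $j+p^{s-j}\ge s+1$. The constant paths contribute $\Br(T^{p^s})$ modulo $p^{s+1}$.

(ii) We may assume $\omega\in\F$. The corresponding eigenvalues of $T$ are then permuted by $\Gal(\kk/\F)$, and their orders are divisible by $\ell^{s+1}$. So the length of each orbit is a multiple of the order of $|\F|$ modulo $\ell^{s+1}$.
\end{proof}

The next lemma isolates the trace estimate of \cite[\S3]{ZLY}.

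\begin{lem}\label{count}
Let $M_1,\dots,M_r$ be nonzero modules, no two with a common composition factor. Let $Y\ne0$ be a module such that $\Lambda=\bigoplus\Z[M_i]$ is stable under left multiplication by $[Y]$, and $[M_1]$ does not occur in $[Y][M_1]$. If $[Y]-\dim Y$ is nilpotent on $\Lambda/m\Lambda$ for a square-free $m$, then $r\dim Y\ge m$.
\end{lem}
\begin{proof}
The diagonal entries of $[Y]$ on $\Lambda$ are at most $\dim Y$, and the first is zero. So $r\dim Y-\tr([Y]|_\Lambda)$ is a positive multiple of $m$.
\end{proof}

By a \emph{Frobenius order} we mean a $\Z_\ell$-algebra $E$, free of finite rank, with a linear form $t$ such that the pairing $t(xy)$ is perfect. The following fact is familiar from blocks of defect one.

\begin{lem}\label{order}
Let $E$ be a local Frobenius order with residue field $\F_\ell$. Let $e$ be a central idempotent of $E\ot\Q$ with $[Ee:E\cap Ee]=\ell$. Then $E'=E(1-e)$ is a commutative discrete valuation ring with maximal ideal $J=E\cap E'$.
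\end{lem}
\begin{proof}
Since $E'/J\cong Ee/(E\cap Ee)$, the ideal $J$ is the radical of $E'$. The form $t$ identifies $J$ with the dual of $E'$, so an element $x\in E'\ot\Q$ with $xJ\subseteq J$ lies in $E'$. Choose $x\notin E'$ with $xJ\subseteq E'$. Then $xJ=E'$, so $J=\varpi E'$ with $\varpi=x^{-1}$. It follows that $E'=\Z_\ell[\varpi]$, a local ring whose maximal ideal is principal and not nilpotent.
\end{proof}

\begin{lem}\label{corner}
Suppose $H$ has a projective module $P$ of dimension prime to $\ell$. Let $\eta\in\Gr(H)_\ell$ be a primitive idempotent with $\dim\eta=1$, and assume that $H$ is pivotal or $\eta=1$. Put $E=\eta\Gr(H)_\ell\,\eta$. Then $c:\eta K(H)_\ell\,\eta\to E$ is bijective, $E$ is a local Frobenius order for $t=\tau c^{-1}$, and $E\cap Ee_0=\Z_\ell[H]$. In particular, Lemma \ref{order} applies to $(E,e_0)$ if $\ell$ divides $\dim H$ exactly once.
\end{lem}
\begin{proof}
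The lattice $\eta K(H)_\ell\,\eta$ is dual to $E$. Its image is an ideal containing the unit $\eta[P]\eta$, so $c$ is onto, and hence bijective. The last equality holds because some coefficient of $[H]$ in \eqref{reg} is prime to $\ell$.
\end{proof}

\section{Rotations and the canonical element}

In this section $H$ is any Hopf algebra over $\kk$, of dimension $n$. We obtain congruences by rotating tensor powers, as in \cite{KSZ,NS}. The following terminology is adapted from \cite{Kal}.

\begin{deff}
A \emph{trace functor} is a $\kk$-linear functor $\Phi$ from $H$-modules to finite-dimensional spaces, with natural isomorphisms $t_{X,Y}:\Phi(X\ot Y)\to\Phi(Y\ot X)$ satisfying
\[
t_{X,Y\ot Z}=t_{Z\ot X,Y}\,t_{X\ot Y,Z},
\]
all defined over a finite field. Its \emph{rotation} on $\Phi(X^{\ot m})$ is $\rho=t_{X^{\ot(m-1)},X}$. Thus $\rho^m=t_{\kk,X^{\ot m}}$, and for $j\mid m$ the operator $\rho^j$ is the rotation for the module $X^{\ot j}$.
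\end{deff}

\begin{example}\label{ex}
(a) If $H$ is pivotal, take $\Phi(X)=\kk\ot_HX$ and $t(x\ot y)=h^{-1}y\ot x$. Here $t_{\kk,X}=\id$, and $\dim\Phi(P)=\tau(P)$.

(b) Let $W=\sum a_i\ot a^i\in H\ot H^*$ be the canonical element. It satisfies
\[
(\Delta\ot\id)W=W_{13}W_{23},\qquad(\id\ot\Delta)W=W_{12}W_{13}.
\]
For an $H^*$-module $V$, take $\Phi(X)=X\ot V$. The map $t_{X,Y}$ applies $W$ to $Y\ot V$ and moves $Y$ to the front. On $X^{\ot m}\ot V$ we have $\rho=W_1\pi$ and $\rho^m=W$. Here $\pi$ moves the last copy of $X$ to the front, and $W_i$ acts on the $i$th copy and $V$. Each generalized eigenspace of $W$ is again a trace functor. The same construction applies with the roles of $H$ and $H^*$ exchanged.

(c) Suppose the category of $H$-modules has a braiding $\mathsf c$ and a twist $\theta$, so that $\theta_{X\ot Y}=\mathsf c_{Y,X}\mathsf c_{X,Y}(\theta_X\ot\theta_Y)$. For modules $M,N$ take $\Phi(X)=\Hom_H(M\ot X,N)^*$, with $t_{X,Y}$ induced by
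\[
(\mathsf c_{Y,M}\ot\id_X)\,\mathsf c_{M\ot X,Y}\,(\id\ot\theta_Y).
\]
The axiom follows from the braid identity $(\sigma_1^2\sigma_2\sigma_3)^2=(\sigma_1^2\sigma_2)^2\sigma_3\sigma_2$, in which $(\sigma_1^2\sigma_2)^2$ is the full twist on three strands. Here $t_{\kk,X}$ is induced by $\theta_{M\ot X}(\theta_M^{-1}\ot\id)$.
\end{example}

\begin{lem}\label{gauss}
Let $\Phi$ be a trace functor and $\ell\ne p$ a prime, and suppose the eigenvalues of all $t_{\kk,X}$ have order prime to $\ell$. For a primitive $\ell$th root of unity $\omega$, let $m_\omega(X)$ count the eigenvalues of $\rho$ on $\Phi(X^{\ot\ell})$ with $\ell$-part $\omega$. Then
\[
\nu_\omega(X)=\dim\Phi(X^{\ot\ell})-\ell\, m_\omega(X)
\]
is additive on direct sums, $\nu_\omega(X\ot Y)=\nu_\omega(Y\ot X)$, and
\begin{equation}\label{limit}
\dim\Phi(X^{\ot\ell^{s+1}})-\nu_\omega(X^{\ot\ell^s})\longrightarrow0\quad\text{in $\Z_\ell$ as $s\to\infty$}.
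\end{equation}
\end{lem}
\begin{proof}
The rotation permutes the mixed summands of $\Phi((X\oplus Y)^{\ot\ell})$ in cycles of length $\ell$. Its eigenvalues on them are invariant under multiplication by $\omega$, so they contribute zero. The rotations for $X\ot Y$ and $Y\ot X$ are the two composites of the same pair of isomorphisms, so they are conjugate. Finally, the rotation for $X^{\ot\ell^s}$ is the $\ell^s$th power of an operator over a fixed finite field, and Lemma \ref{matrix}(ii) gives \eqref{limit}.
\end{proof}

\begin{lem}\label{antipode}
If $n$ is odd and $S^4$ is unipotent, then $S^2$ is unipotent.
\end{lem}
\begin{proof}
We use the cyclic operator of \cite{CM}. The space $\kk\ot_H(H\ot Y)$ is defined by the relations $ax\ot y=x\ot S(a)y$. Hence
$x_1\ot\dots\ot x_m\mapsto x_2\ot\dots\ot x_m\ot S^2(x_1)$
descends to $\kk\ot_HH^{\ot m}\cong H^{\ot(m-1)}$, and its $m$th power is $(S^2)^{\ot(m-1)}$. Put $d=\Br(S^2)$, an odd integer. The eigenvalue $-1$ of this power has multiplicity $(n^{m-1}-d^{m-1})/2$. Letting $m=2^s\to\infty$, Lemma \ref{matrix}(ii) gives $n^{-1}=d^{-1}$ in $\Z_2$. So $d=n$.
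\end{proof}

Let $\mu_\zeta(X,V)$ be the multiplicity of $\zeta$ as an eigenvalue of $W$ on $X\ot V$, and put
\[
\beta(X,V)=\sum_\zeta\hat\zeta\,\mu_\zeta(X,V),\qquad\beta(X)=\beta(X,H^*).
\]
The functions $\mu_\zeta$ extend bilinearly to $\Gr(H)\times\Gr(H^*)$. By Example \ref{ex}(b) they vanish on commutators in each variable. Let $N$ be the least common multiple of the orders of the eigenvalues of $W$. It is prime to $p$.

\begin{lem}\label{eigen}
If a prime $\ell$ divides the order of $\zeta$, then $\mu_\zeta(e,V)=0$ for every idempotent $e\in\Gr(H)_\ell$. Consequently every prime divisor of $N$ divides $n$.
\end{lem}
\begin{proof}
Choose a module $X$ with $[X]\equiv e\pmod{\ell^j}$. Then $\mu_\zeta(X^{\ot\ell^s},V)\equiv\mu_\zeta(e,V)$ modulo $\ell^j$. The left side tends to zero, because $W=\rho^{\ell^s}$ there. As $j$ is arbitrary, the first claim follows. If $\ell\nmid n$, apply it to $e_0$.
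\end{proof}

The next proposition extends the cyclic trace formula \cite[Thm.~2.1]{GLL} from the normalized regular character to arbitrary idempotents.

\begin{prop}\label{cyclic}
Let $f\in\Gr(H^*)_p$ be an idempotent, with image $\bar f\in H$. Then $\beta(X,f)=\dim\bar fX$ for every $H$-module $X$. Moreover, the linear form $[X]\mapsto\dim\bar fX$ vanishes on the nilpotent elements of $\Gr(H)$.
\end{prop}
\begin{proof}
Let $a\ge1$ be prime to $p$, and let $m=p^s\equiv1\pmod a$. Choose $V$ with $[V]\equiv f\pmod{p^{s+1}}$, and lift the matrix of $W$ on $X\ot V$ arbitrarily to $\tilde W$. Let $T$ be the partial trace over $V$ of $\tilde W_1\cdots\tilde W_a$. It commutes with $\pi$ and lifts the action of $\bar f$ on $X^{\ot a}$. Let $\tilde\rho'$ be the rotation on $X\ot V^{\ot m}$ built from $\tilde W$. Then
\[
\tr(\tilde\rho'^{\,am})=\tr(\pi^{-1}T^m)=\tr\big((\pi^{-1}T)^m\big).
\]
Indeed, the first two traces are the same contraction of an $a\times m$ array of copies of $\tilde W$; see \cite[Lem.~3.2]{GLL}. Apply Lemma \ref{matrix}(i) to both ends and let $s\to\infty$. We get
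\[
\sum_\zeta\hat\zeta^{\,a}\mu_\zeta(X,f)=\Br(\pi^{-1}|_{\bar fX^{\ot a}}).
\]
The case $a=1$ is the first claim. For a prime $a=\ell\equiv1\pmod N$ we obtain $\dim\bar fX\equiv\dim\bar fX^{\ot\ell}\pmod\ell$. Every $x\in\Gr(H)$ is congruent modulo $\ell$ to the class of a module, so $\beta(x,f)\equiv\beta(x^\ell,f)\pmod\ell$. Taking $\ell$ large proves the second claim.
\end{proof}

When $p\mid n$, the class $[H^*]$ need not be a multiple of an idempotent of $\Gr(H^*)_p$. We treat it by a reciprocity between rotations on the two sides.

\begin{thm}\label{rational}
For all $x\in\Gr(H)$ and all primes $\ell\ne p$,
\[
\beta(x)\in\Z\qquad\text{and}\qquad\beta(x^\ell)\equiv\beta(x)\pmod\ell.
\]
On a simple direct factor of $\Gr(H)\ot\Q$ with center $F$ and reduced trace $\psi$, we have $\beta=b\,\Tr_{F/\Q}\circ\psi$ for some $b\in\Q$.
\end{thm}
\begin{proof}
Fix a module $X$ and put $V=H^*$. Let $\rho_a$ and $\rho'_{a'}$ be the rotations on $X^{\ot a}\ot V$ and $X\ot V^{\ot a'}$. Let $w(x',v';x,v)$ be the entries of a lift of $W$ on $X\ot V$. The lifted rotations satisfy
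\begin{align*}
\tr(\tilde\rho_a^{\,j})&=\sum\prod_{i\in\Z/j}w(x_{i+a},v_{i+1};x_i,v_i),\\
\tr(\tilde\rho_{a'}'^{\,j})&=\sum\prod_{i\in\Z/j}w(x_{i+1},v_{i+a'};x_i,v_i),
\end{align*}
where the sums run over all families of basis vectors $x_i,v_i$. If $aa'\equiv1\pmod j$, the substitution $i\mapsto ai$ identifies the two sums. By Lemma \ref{matrix}(i),
\begin{equation}\label{recip}
\Br(\rho_a^{p^s})\equiv\Br(\rho_{a'}'^{\,p^s})\pmod{p^{s+1}}\qquad\text{if }aa'\equiv1\pmod{p^s}.
\end{equation}

Let $a'\nmid pn$ be a prime. Apply Lemma \ref{gauss} at this prime to the $\zeta$-eigenspace of $W$ on $X\ot(-)$. Since $V^{\ot m}\cong V^{\oplus n^{m-1}}$, the limit \eqref{limit} gives $\nu_\omega(V)=\mu_\zeta(X,V)$ for every $\omega$. So on this eigenspace the eigenvalues $\zeta^{1/a'}\omega$ of $\rho'_{a'}$ with $\omega\ne1$ have a common multiplicity, and that of $\zeta^{1/a'}$ exceeds it by $\mu_\zeta(X,V)$. Here exponents are read modulo $N$. Hence
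\[
\Br(\rho_{a'}'^{\,p^s})=\sum_\zeta\hat\zeta^{\,p^s/a'}\mu_\zeta(X,V).
\]
Now let $a$ be prime to $p$ and $u$ prime to $N$. Take $p^s\equiv1\pmod{aN}$, and by Dirichlet's theorem a prime $a'\nmid pn$ with $aa'\equiv1\pmod{p^s}$ and $ua'\equiv1\pmod N$. Letting $s\to\infty$ in \eqref{recip} gives
\[
\Br(\rho_a)=\sum_\zeta\hat\zeta^{\,u}\mu_\zeta(X,V).
\]
So $\beta(X)$ is Galois invariant, and $\Br(\rho_a)=\beta(X)$. Thus $\beta(X^{\ot\ell})=\Br(\rho_\ell^\ell)\equiv\beta(X)^\ell\equiv\beta(X)\pmod\ell$. This extends to $\Gr(H)$ as before.

On a simple factor, the rational trace $\beta$ has the form $\Tr_{F/\Q}(b\,\psi(\cdot))$ with $b\in F$. For an integer $y$ of $F$ we get $\Tr(by^\ell)\equiv\Tr(by)$ modulo almost all $\ell$. By Chebotarev's theorem, $\sum_\iota\iota(b)\,\sigma\iota(y)=\sum_\iota\iota(b)\iota(y)$ for every $\sigma\in\Gal(\ol\Q/\Q)$, where $\iota$ runs over the embeddings of $F$. Hence all $\iota(b)$ are equal.
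\end{proof}

\section{Codegrees of pivotal Hopf algebras}

In this section $H$ is pivotal of dimension $n$. We study the arithmetic of codegrees, a subject developed for fusion categories in \cite{Os}. Codegrees of nonsemisimple categories in characteristic zero appear in \cite{EGNO,EN}.

Let $\varrho$ be an irreducible representation of $\Gr(H)\ot\ol\Q$, with character $\psi$. Put
\[
y_\psi=\sum_i\psi(X_i^*)[P_i]\in K(H)\ot\ol\Q,\qquad\text{so that }\tau(xy_\psi)=\psi(x).
\]
Then $y_\psi$ commutes with $\Gr(H)$ and is annihilated by $\ker\varrho$. So $c(y_\psi)$ acts in $\varrho$ by an algebraic integer $f_\psi$, the \emph{codegree} of $\psi$. For example, $y_{\dim}=[H]$ and $f_{\dim}=n$. If $f_\psi\ne0$, put $\hat e_\psi=y_\psi/f_\psi$. Then $c(\hat e_\psi)$ is a central idempotent cutting out the matrix algebra of $\varrho$, and the $\hat e_\psi$ are orthogonal idempotents for the tensor product.

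\begin{lem}\label{factor}
Let $E$ be as in Lemma \ref{corner}, and let a field $F\subset\ol\Q_\ell$ be a direct factor of $E\ot\Q$. Let $\psi$ be the irreducible character of $\Gr(H)$ that restricts to the projection $E\to F$. Then $f_\psi\ne0$ and $E\cap F=f_\psi\,\psi(E)^\vee$, where $\vee$ denotes the dual lattice for $\Tr_{F/\Q_\ell}$.
\end{lem}
\begin{proof}
The element $z=c(\eta y_\psi)$ satisfies $t(xz)=\psi(x)$ for $x\in E$. It is therefore a nonzero multiple of the idempotent of $E\ot\ol\Q_\ell$ belonging to $\psi$, and the multiple is $f_\psi$. So $t(x)=\Tr(x/f_\psi)$ on $F$. Finally, $E\cap F$ is the $t$-dual of $\psi(E)$.
\end{proof}

\begin{lem}\label{grading}
If $\psi\ne\dim$ and $f_\psi/n$ is a nonzero algebraic integer, then $H$ has a central Hopf subalgebra $\kk[C_\ell]^*$ for some prime $\ell$.
\end{lem}
\begin{proof}
Choose $x_{ba}$ with $\varrho(x_{ba})$ the matrix unit $E_{ba}$. Pairing with $\Gr(H)$ shows that $\sum_i\varrho(X_i^*)_{ab}[P_i]=x_{ba}y_\psi$. Hence
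\[
\varrho\Big(\sum_i[X_i^*\ot P_i]\Big)=\psi(1)f_\psi\cdot\id.
\]
The eigenvalues of the class of a module are bounded in absolute value by its dimension, so $\psi(1)|f_\psi|\le n$ in every complex embedding. In some embedding $|f_\psi|\ge n$. There $\psi(1)=1$, $|\psi(X_i)|=\dim X_i$ and $|\psi(P_i)|=\dim P_i$.

Put $\gamma(X_i)=\psi(X_i)/\dim X_i$. By equality in the triangle inequality, $\gamma$ is constant on blocks and takes the value $\gamma(X_i)\gamma(X_j)$ on the composition factors of $X_i\ot X_j$. Its values form a finite cyclic group $\Gamma\ne1$. The corresponding sums of block idempotents span a central Hopf subalgebra $\kk[\Gamma]^*$.
\end{proof}

\begin{prop}\label{galois}
For each $\sigma\in\Gal(\ol\Q/\Q)$ there is $w\in\Gr(H)$ such that, for all $\psi$ with $f_\psi\ne0$, the element $w$ acts in the representation with character $\sigma\psi$ by the scalar $\sigma(f_\psi)/f_\psi$. In particular, $\dim w=1$, and $f_\psi$ has the same valuation at all primes over a given rational prime.

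If $H$ is also quasitriangular and $f_\psi\ne0$, then $\Q(\psi)$ is abelian over $\Q$.
\end{prop}
\begin{proof}
Let $L$ be the Galois extension of $\Q$ generated by the values of all the $\psi$. Take a large prime $\ell$ and a prime of $L$ over it with Frobenius $\sigma|_L$. Let $\Phi$ and $\nu=\nu_\omega$ be as in Lemma \ref{gauss}. We regard $\phi=\dim\Phi$ and $\nu$ as linear forms on $K(H)$.

The elements of $K(H)_\ell$ in the span of the $\hat e_\psi$ form a product of unramified extensions of $\Z_\ell$. This ring is spanned by elements $x=\sum a_\psi\hat e_\psi$ with $x^{\ell^j}=x$ for some $j>0$, and these satisfy $x^\ell=\sum a_{\sigma\psi}\hat e_\psi$. Approximating $x$ by classes of projective modules, we get $\phi(x^\ell)=\nu(x)$ from \eqref{limit}. Therefore
\begin{equation}\label{frob}
\nu(\hat e_{\sigma\psi})=\phi(\hat e_\psi).
\end{equation}

First take Example \ref{ex}(a), and write $\nu(y)=\tau(wy)$ with $w\in\Gr(H)$. Since $\nu(P\ot P')=\nu(P'\ot P)$, the element $w$ commutes with $c(K(H))$. So it is scalar in each representation of nonzero codegree. Now \eqref{frob} reads $(\sigma\psi)(w)/\sigma(f_\psi)=\psi(1)/f_\psi$, as claimed. All the ratios $\sigma(f_\psi)/f_\psi$ are thus integral, and hence are units.

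If $H$ is quasitriangular, the pivotal element gives a twist. Take Example \ref{ex}(c) with $M=\kk$ and $N$ simple. These forms $\phi$ separate the $\hat e_\psi$, and $\nu$ does not depend on the prime chosen over $\ell$. By \eqref{frob}, conjugate elements of $\Gal(L/\Q)$ permute the characters of nonzero codegree in the same way. So the group acts on them through an abelian quotient.
\end{proof}

\section{Hopf algebras of dimension $pq$ with $q$ group-like elements}

From now on $n=pq$, where $q\ne p$ is prime. In this section we settle the cases in which a suitable Hopf subalgebra is given, and we normalize a possible counterexample. The first proof follows the double coset argument of \cite{ZLY}.

\begin{prop}\label{basic}
Let $H$ be nonsemisimple of dimension $pq$. If $q$ divides $|G(H^*)|$, then $H$ is commutative or cocommutative.
\end{prop}
\begin{proof}
The group $\Gamma=G(H^*)$ has order $q$. Put $e=q^{-1}\sum_{\gamma\in\Gamma}[\kk_\gamma]\in\Gr(H)_p$. Since $\dim\bar eH^*=p$, the ring $e\Gr(H)_p\,e$ is local by Lemma \ref{idemp}. It has a basis $[M_1],\dots,[M_r]$, where $M_i$ is the sum of the simple modules in one orbit of $\Gamma\times\Gamma$ and $M_1\supseteq\kk$.

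Suppose $r>1$. Let $Y_i$ be a sum of representatives of the right $\Gamma$-orbits in $M_i$, and let $v$ be the least of the $\dim Y_i$ with $i>1$. As $[Y_i]e$ is a multiple of $[M_i]$, Lemma \ref{count} gives $rv\ge p$. Choose a simple $Z_i\subseteq M_i$. By \eqref{reg},
\[
p=\dim P(\kk)+\sum_{i>1}\kappa_i,\qquad\kappa_i=q^{-1}\dim M_i\,\dim P(Z_i).
\]
If the right orbit of $Z_i$ is free, then $\kappa_i=\dim Y_i\dim P(Z_i)$. Otherwise $Y_i=M_i$, and $q\mid\dim Z_i$ by \cite[Lem.~3.2]{NW23}, since $H^2(\Gamma,\kk^\times)$ is trivial. In both cases
\[
\kappa_i\ge v\,\dim P(Z_i)/\dim Z_i\ge v.
\]
Hence $\kappa_i\le p-1-(r-2)v<2v$, and $Z_i$ is projective for $i>1$. The blocks containing the one-dimensional modules then form a proper quotient Hopf algebra of dimension $q\dim P(\kk)>q$. This is impossible, so $r=1$ and $H^*$ is pointed.

By the Taft--Wilson theorem, $H^*$ has a $(1,g)$-primitive element $x\notin\kk[\Gamma]$ that is an eigenvector for conjugation by $\Gamma$. Together with $\Gamma$ it generates $H^*$. If $gx\ne xg$, then $\operatorname{gr}H^*$ has a Taft algebra of dimension $q^2$ as a subquotient, which is impossible. So $H^*$ is cocommutative if $g=1$ and commutative otherwise (cf. \cite{Xi}).
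\end{proof}

\begin{lem}\label{central}
Let $H$ have dimension $pq$.
\begin{enumerate}
\item If $H$ has a central Hopf subalgebra of prime dimension, then $H$ is commutative.
\item A Hopf surjection from $H$ onto a Hopf algebra of dimension $p$ is nontrivial on every Hopf subalgebra of dimension $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By \cite{Sch}, $H$ is a crossed product of the central subalgebra with a quotient of prime dimension. By \cite[Thm.~2.1]{NW19} and \cite[Thm.~1.1]{GLL}, the quotient is generated by one group-like or primitive element. The image of that element under the cleft map generates $H$ over the central subalgebra.

(ii) Otherwise the coinvariants, a coideal subalgebra of dimension $q$, would contain the Hopf subalgebra and be free over it.
\end{proof}

\begin{prop}\label{reduce}
Suppose $H$ has dimension $pq$ and is neither commutative nor cocommutative. Then one of $H$ and $H^*$, call it $A$, is pivotal, has $G(A^*)=1$, and has all its projective modules of dimension divisible by $p$.
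\end{prop}
\begin{proof}
Semisimple Hopf algebras are unimodular. So by Proposition \ref{basic}, both distinguished group-like elements have order dividing $p$.

Suppose one of $H,H^*$ contains $\kk[C_p]$, and call it $A$. Its projective modules are free over $\kk[C_p]$, so $A$ is nonsemisimple. Since $\kk[C_p]^*$ has no nontrivial group-like element, Lemma \ref{central}(ii) and Proposition \ref{basic} give $G(A^*)=1$. By Radford's formula \cite{Rad76}, $S^4$ is conjugation by some $g\in G(A)$ with $g^p=1$.

Otherwise $H$ and $H^*$ are unimodular and $S^4=\id$. We claim that $S^2=\id$. For odd $q$ this is Lemma \ref{antipode}. For $q=2$ we argue as in \cite{Ng05}. Recall that $\tr S^2\ne0$ exactly when $H$ is semisimple and cosemisimple \cite{LR}, and that then $S^2=\id$ \cite{EG1}. So if $S^2\ne\id$, its $(-1)$-eigenspace has dimension $p$. But a nonzero integral $\lambda\in H^*$ satisfies $\lambda(ab)=\lambda(S^2(b)a)$ \cite{Rad94}, and so gives a nondegenerate alternating form on this space of odd dimension. This proves the claim. Now $\tr S^2=0$, so one of $H,H^*$ is nonsemisimple; call it $A$. Then $G(A^*)=1$ by Proposition \ref{basic}. As $A$ is involutive and nonsemisimple, $p$ divides the dimension of every projective module \cite[Thm.~2.3]{Lo}.

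In both cases $A$ is not local and its nontrivial simple modules have dimension at least $2$. So \eqref{reg} gives $q\ge3$. In the first case Lemma \ref{antipode} now gives $S^{2p}=\id$, and $S^2$ is conjugation by $g^{(p+1)/2}$.
\end{proof}

\section{The Grothendieck ring of a counterexample}

Until the proof of Theorem \ref{main} is complete, $A$ denotes a counterexample as in Proposition \ref{reduce}, with pivotal element $h$. In this section we determine the rational structure of $\Gr(A)$.

Write $\dim P_i=pm_i$. Then
\begin{equation}\label{sumq}
\sum_im_i\dim X_i=q,\qquad e_0=q^{-1}\sum_im_i[X_i]\in\Gr(A)_p.
\end{equation}
Since $A$ is not local, $e_0\ne1$ and $q\nmid\dim P_i$. By Proposition \ref{cyclic}, applied to $A^*$,
\begin{equation}\label{atp}
\beta(e)=\dim\bar eA^*>0\qquad\text{for each idempotent }0\ne e\in\Gr(A)_p.
\end{equation}
In particular $b_0=\beta(e_0)$ satisfies $0<b_0<n$. By Lemma \ref{eigen}, the eigenvalues of $W$ have $q$-power order, and
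\begin{equation}\label{atq}
\beta(\eta)=n\dim\eta\qquad\text{for each idempotent }\eta\in\Gr(A)_q.
\end{equation}

\begin{prop}\label{ring}
The ring $\Gr(A)_q$ is local, and $\Gr(A)\ot\Q=\Q e_0\times F$ for a number field $F$. If $\psi$ is the projection to $F$, then
\[
\beta=b_0\dim+\,b\Tr_{F/\Q}\circ\psi\qquad\text{with }0<b\in\Q.
\]
Moreover, $1-e_0\in c(K(A)_p)$, and $\dim P_i=p$ for $i>1$.
\end{prop}
\begin{proof}
Apply Lemma \ref{corner} with $\ell=q$. By Lemma \ref{order}, $E\ot\Q$ is the product of $\Q_qe_0$ and a field, of degree $k$ say. Let $\psi$ be a character belonging to this field. By Lemma \ref{factor}, $f_\psi$ generates the product of its different and its maximal ideal, and this product is divisible by $q$. So $f_\psi/q$ is a nonzero algebraic integer by Proposition \ref{galois}. Lemmas \ref{grading} and \ref{central}(i) show that $f_\psi/p$ is not integral.

Put $F=\Q(\psi)$. At a prime of $F$ over $p$ with ramification index $j$, the order of $f_\psi$ is therefore at most $j-1$. So $1/f_\psi$ lies in the inverse different at all such primes. Consequently the sum of the Galois conjugates of $\hat e_\psi$, whose coefficients are $\Tr_{F/\Q}(\psi(X_i^*)/f_\psi)$, lies in $K(A)_p$. Let $e_1$ be its image under $c$. It is the identity of a simple factor of $\Gr(A)\ot\Q$, on which $\beta=b\Tr\circ\psi$ with $b\in\Q$ by Theorem \ref{rational}. By \eqref{atp}, $b>0$.

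Since $\eta=\eta(e_0+e_1)$, equation \eqref{atq} gives $n=b_0+kb$. On the other hand,
\[
n=\beta(1)=b_0+\psi(1)[F:\Q]\,b+\beta(1-e_0-e_1).
\]
As $k\le[F:\Q]$, it follows from \eqref{atp} that $\psi(1)=1$, $k=[F:\Q]$ and $e_0+e_1=1$. Hence $\eta=1$.

Finally, let $d$ be the least dimension of a nontrivial simple module. Lemma \ref{count} gives $rd\ge q$. By \eqref{sumq}, for $i>1$ we have $m_i\dim X_i\le q-1-(r-2)d<2d$. So $m_i=1$.
\end{proof}

\begin{prop}\label{small}
There is a projective $A$-module $P$ with $p^2\nmid\beta(P)$.
\end{prop}
\begin{proof}
Suppose not. Let $X\ne\kk$ be simple of dimension $d$. Then $d-[X]$ is a multiple of $1-e_0$, so it lies in $c(K(A)_p)$. Hence $p^2$ divides the integer
\[
nd-\beta(X)=\sum_\zeta(1-\hat\zeta)\,\mu_\zeta(X,A^*)=b\Tr_{F/\Q}(d-\psi(X)).
\]
The middle expression shows that it is divisible by $q$. The last shows that it is positive, because $\psi(X)\ne d$ and all conjugates of $\psi(X)$ have absolute value at most $d$. The Galois average of each $1-\hat\zeta$ is at most $q/(q-1)$. Therefore
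\[
p^2q\le nd-\beta(X)\le nd\,\frac q{q-1},\qquad\text{so}\qquad d\ge\frac{p(q-1)}q.
\]
Since $d\le q-1$ by \eqref{sumq}, we get $p<q$, and then $d>p-1$. But $\dim P(X)=p$. So $X$ is projective of dimension $p$, and $\beta(X)\le0$.

The block of $\kk$ is now a local quotient Hopf algebra, of dimension $p$. So $m_1=1$, and \eqref{sumq} gives $\dim\bar e_0A^*=b_0\le n/q=p$. The dual of this quotient is a subalgebra $\kk[x]\subset A^*$ of dimension $p$, with $x$ primitive. The derivation $a\mapsto\sum a_1x(a_2)$ of $A$ preserves the blocks and is inner on each matrix block. Thus $\chi_Xx=0$ for every simple $X\ne\kk$, and $\bar e_0x=q^{-1}x$. So $\bar e_0A^*$ contains $xA^*$, which has dimension $q(p-1)>p$. This is a contradiction.
\end{proof}

\begin{lem}\label{nonlocal}
The ring $\Gr(A^*)_p$ has an idempotent $f\ne0,1$.
\end{lem}
\begin{proof}
Suppose it is local. Since $A^*$ is not local, it does not contain $[A^*]/n$. So some projective $A^*$-module has dimension prime to $p$. By Lemmas \ref{corner} and \ref{order}, $\Gr(A^*)\ot\Q=\Q\times F'$ for a field $F'$. By Theorem \ref{rational} for $A^*$,
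\[
\beta(A,\cdot)=b_0\dim+\,b'\Tr_{F'/\Q},\qquad b'\in\Q,
\]
with the same $b_0=\beta(A,A^*)/n$ as before. As $b_0<n$, we have $b'>0$. So $\beta(A,\cdot)$ is positive on the nonzero idempotents of $\Gr(A^*)_q$. By the analogue of \eqref{atq}, this ring is local too.

Let $A^*$ have $r$ simple modules, and let $d$ be the least dimension of a nontrivial one. Lemma \ref{count} gives $rd\ge pq$. Then $\dim V\dim P(V)\le n-1-(r-2)d<2d$ for each simple $V\ne\kk$. So all these $P(V)$ are one-dimensional, and $A^*$ is semisimple and commutative, a contradiction.
\end{proof}

\section{Affirmative answer to Question \ref{QA} for odd $p$}

In this section we pass to the Drinfeld double $D=D(A)$, with the conventions of \cite[Ch.~IX]{Kas}. Thus $D=A^{*\mathrm{cop}}\ot A$ as a coalgebra, its $R$-matrix is $W$, and for $a\in A$, $\xi\in A^*$,
\begin{equation}\label{double}
a\xi=\sum\xi\big(S^{-1}(a_3)\,?\,a_1\big)\,a_2,\qquad\xi a=\sum a_2\,\xi\big(a_3\,?\,S^{-1}(a_1)\big).
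\end{equation}
The element $h$ is pivotal for $D$ as well. The ring $\Gr(D)$ is commutative. Let $\eta\in\Gr(D)_q$ be its primitive idempotent with $\dim\eta=1$, and put $E=\eta\Gr(D)_q$.

\begin{lem}\label{reduced}
Some projective $D$-module has dimension prime to $q$, and $E$ is reduced.
\end{lem}
\begin{proof}
Put $L=D\ot_A\kk\cong A^*$ and $L'=D\ot_{A^*}\kk_h\cong A$. The map $D\to L\ot L'$, $z\mapsto z(1\ot1)$, sends $\xi a$ to $\sum\xi_2\ot\xi_1\cdot a$, so it is an isomorphism of $D$-modules. Let $f$ be as in Lemma \ref{nonlocal}, and put $e'=\bar e_0(h\,?)$. This is the image of $\bar e_0$ under an algebra automorphism of $A^*$.

Both $\bar e_0$ and $\bar f$ are cocommutative, and $\sum a_1hS^{-1}(a_2)=\epsilon(a)h$. So \eqref{double} gives
\[
a\cdot e'=\epsilon(a)e'\ \text{ in }L,\qquad\xi\cdot\bar f=\xi(h)\bar f\ \text{ in }L'.
\]
Hence right multiplications by $e'$ and $\bar f$ are $D$-endomorphisms of $L$ and $L'$. Also, both $\bar e_0\bar f$ and $\bar f\bar e_0$ send $1\ot1$ to $e'\ot\bar f$. So $u=\bar e_0\bar f$ is an idempotent of $D$, and
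\[
Du\cong A^*e'\ot A\bar f.
\]
By Lemma \ref{idemp}, each factor has dimension $pj$ for some $0<j<q$. This proves the first claim.

The element $u$ is an $\F_p$-combination of characters of $D^*$, so it lifts to an idempotent of $\Gr(D^*)_p$. By Proposition \ref{cyclic} for $D$, the form $[X]\mapsto\dim uX=\tau([X^*][Du])$ vanishes on the nilradical of $\Gr(D)$. If $y\in E$ is nilpotent, then $\tau(xy[Du])=0$ for all $x$, so $y[Du]=0$. As $\eta\,c[Du]$ is a unit of $E$, we get $y=0$.
\end{proof}

\begin{lem}\label{Q}
There is a projective $D$-module $Q$ with $\eta[Q]=[Q]$ in $K(D)_q$, whose dimension is divisible by $p$ but not by $p^2$.
\end{lem}
\begin{proof}
Let $\mathbf u$ be the Drinfeld element of $D$. Then $\theta=\mathbf u^{-1}h=\sum a^iha_i$ is central and defines a twist. On $I(X)=D\ot_AX=A^*\ot X$ it acts by $\xi\ot x\mapsto\sum\xi a^i\ot ha_ix$. Applying the antipode to $A^*$ identifies $\theta^{-1}$ with $W(h^{-1}\ot1)$ on $X\ot A^*$. This is the action of $W$ on $X\ot(A^*\ot\kk_{h^{-1}})$, and $A^*\ot\kk_{h^{-1}}\cong A^*$. So $\theta^{-1}$ on $I(X)$ is similar to $W$ on $X\ot A^*$. Taking $X=A$, we see that all eigenvalues of $\theta$ have $q$-power order.

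Take $P$ from Proposition \ref{small}. Since $\Br(\theta^{-1}|_{I(P)})=\beta(P)$, some generalized eigenspace $Q$ of $\theta$ on $I(P)$ has $p^2\nmid\dim Q$. It is projective over $D$, hence over $A$, so $p\mid\dim Q$.

The restriction of $\eta$ to the local ring $\Gr(A)_q$ is $1$. Since $Y\ot I(P)\cong I(Y\ot P)$ for $D$-modules $Y$, we get $\eta[I(P)]=[I(P)]$. It remains to show that multiplication by $\eta$ preserves the decomposition of $K(D)_q$ by eigenvalues of $\theta$.

Let $M$ be indecomposable projective and $Y$ simple, with different eigenvalues $\zeta$ and $\zeta'$. By Example \ref{ex}(c), the $q^s$th power of the rotation on $\Hom_D(M\ot X^{\ot q^s},Y)^*$ has the single eigenvalue $\zeta'/\zeta$. By Lemma \ref{matrix}(ii), the dimension of this space tends to zero in $\Z_q$. Choosing $[X]\equiv\eta$ modulo arbitrarily high powers of $q$, we find that $[P(Y)]$ has coefficient zero in $\eta[M]$.
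\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose there is a counterexample, and keep the notation above. By Lemmas \ref{corner}, \ref{factor} and \ref{reduced}, the characters $\varphi$ of $E$ have nonzero codegree, and the $y_\varphi$ form a basis of $\eta K(D)_q\ot\ol\Q_q$. Thus, in $K(D)\ot\ol\Q$,
\begin{equation}\label{expand}
[Q]=\sum_{\varphi(\eta)=1}\frac{\varphi(Q)}{f_\varphi}\,y_\varphi.
\end{equation}
For a character $\varphi$ and $\ell\in\{p,q\}$, let $\fd_\ell$ and $\fm_\ell$ be the different and the maximal ideal of $\Q_\ell(\varphi)$. Normalize the valuation by $v_\ell(\ell)=1$.

\smallskip
(i) \emph{Some $\varphi\ne\dim$ in \eqref{expand} has $\varphi\equiv\dim\pmod{\fm_p}$ and $v_p(f_\varphi)>v_p(\fd_p\fm_p)$.}

Multiply \eqref{expand} by the primitive idempotent of $\Gr(D)_p$ of dimension one. This shows that the sum of the terms with $\varphi\equiv\dim\pmod{\fm_p}$ lies in $K(D)_p$. The term $\varphi=\dim$ does not, because its coefficient of $[P(\kk)]$ is $\dim Q/n^2$. So the sum over some other orbit of $\Gal(\ol\Q_p/\Q_p)$ is not integral. For $\varphi$ in this orbit, $\varphi(Q)/f_\varphi\notin\fd_p^{-1}$. Since $\varphi(Q)\equiv\dim Q\equiv0\pmod{\fm_p}$, the claim follows. We fix this $\varphi$.

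\smallskip
(ii) \emph{We also have $\varphi\equiv\dim\pmod{\fm_q}$ and $v_q(f_\varphi)>v_q(\fd_q\fm_q)$.}

The congruence holds because $E$ is local. Let $F_q=\Q_q(\varphi)$, a factor of $E\ot\Q$. By Lemma \ref{factor},
\[
f_\varphi\fd_q^{-1}\subseteq f_\varphi\,\varphi(E)^\vee=E\cap F_q\subseteq\fm_q.
\]
Suppose equality holds throughout. Then $\varphi(E)$ is the ring of integers of $F_q$, and $E\cap F_q$ has index $q$ in it. By Lemma \ref{order}, the complementary factor of $E\ot\Q$ is a field, so it is the one belonging to $\dim$. The same lemma then gives $q[D]/n^2\in E$. This contradicts Lemma \ref{corner}.

\smallskip
(iii) \emph{For $\ell\in\{p,q\}$ we have $v_\ell(f_\varphi)\ge2$.}

By Proposition \ref{galois}, $\Q_\ell(\varphi)$ is abelian over $\Q_\ell$. Write its ramification index as $m\ell^s$ with $\ell\nmid m$. For $\sigma$ in the inertia group at $\ell$, the element $w$ of that proposition satisfies
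\[
\sigma(f_\varphi)/f_\varphi=\sigma\varphi(w)\equiv\dim w=1\pmod{\fm_\ell}.
\]
The inertia group acts on $\fm_\ell/\fm_\ell^2$ by a character of order $m$. So $m$ divides the order of $f_\varphi$ at $\fm_\ell$, that is, $v_\ell(f_\varphi)\in\ell^{-s}\Z$.

The inertia group has $m-1$ characters of conductor exponent one, and $m\ell^s-m$ of conductor exponent at least two. The conductor--discriminant formula \cite[Ch.~VI, \S3]{Se} gives
\[
v_\ell(\fd_\ell\fm_\ell)\ge\frac{(m-1)+2(m\ell^s-m)+1}{m\ell^s}=2-\ell^{-s}.
\]
By (i) and (ii), $v_\ell(f_\varphi)>2-\ell^{-s}$, which proves (iii).

\smallskip
By (iii) and Proposition \ref{galois}, $f_\varphi$ is divisible by $p^2q^2=\dim D$. So $D$ has a central Hopf subalgebra $\kk[C_\ell]^*$ by Lemma \ref{grading}, with $\ell\in\{p,q\}$.

If $\ell=q$, it is spanned by group-like elements, and these lie in $A$ since $G(A^*)=1$. If $\ell=p$, it is generated by a primitive $x$ with $x^p=x$. Write $x=x'+x''$ with primitive $x'\in A$ and $x''\in A^*$. These commute since $x$ is central, so $x'^p=x'$ and $x''^p=x''$. If both were nonzero, $x''$ would give a surjection $A\to\kk[C_p]$, necessarily trivial on $\kk[x']$. This contradicts Lemma \ref{central}(ii).

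In every case $A$ or $A^*$ has a central Hopf subalgebra of prime dimension, and so is commutative by Lemma \ref{central}(i). This contradiction completes the proof.
\end{proof}

We close with the resulting classification. For a finite group scheme $\mathcal G$, let $\kk[\mathcal G]$ be the dual of its coordinate algebra.

\begin{cor}\label{list}
Let $\kk$ be any algebraically closed field of odd characteristic $p$, and $q\ne p$ a prime. Up to isomorphism, the Hopf algebras of dimension $pq$ over $\kk$ are the $\kk[\mathcal G]$ with $\mathcal G$ in the table below, together with the duals of the noncommutative ones. All semidirect products in the table are nontrivial.
\begin{center}
\begin{tabular}{|c|c|}
\hline
$\mathcal G$ & Condition\\ \hline
$C_p\times C_q$,\quad $\mu_p\times C_q$,\quad $\alpha_p\times C_q$ & none\\
$\alpha_p\rtimes C_q$ & none\\
$C_p\rtimes C_q$,\quad $\mu_p\rtimes C_q$ & $q\mid p-1$\\
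$C_q\rtimes C_p$ & $p\mid q-1$\\ \hline
\end{tabular}
\end{center}
There are nine of them if $q\mid p-1$, seven if $p\mid q-1$, and five otherwise.
\end{cor}
\begin{proof}
By Theorem \ref{main} it suffices to list the group schemes of order $pq$. Each is $\mathcal G^\circ\rtimes\mathcal G(\kk)$, where $\mathcal G^\circ$ is trivial, $\mu_p$ or $\alpha_p$. The last two have automorphism groups $\F_p^\times$ and $\kk^\times$. So a nontrivial action of $C_q$, when it exists, is unique up to an automorphism of $C_q$. The three Hopf algebras in the first row are permuted by duality.
\end{proof}

\end{document}
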